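\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper, margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OK}{\mathcal{O}_{\K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\x}{\bm{x}}
\newcommand{\bz}{\bm{\zeta}}
\DeclareMathOperator{\Span}{Span}

\title[Linear independence of $L$-values: a short proof]{A short proof of the linear independence of many values of Dirichlet $L$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
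Let $\chi$ be a Dirichlet character. Extending a theorem of Fischler on odd zeta values, Mistiaen proved that at least $c\sqrt{s/\log(s)}$ of the numbers $L(\chi,i)$, where $2\leq i\leq s$ and $i$ and $\chi$ have opposite parities, are linearly independent over a cyclotomic field containing the values of $\chi$. We give a short, self-contained proof, with a larger constant $c$ and an explicit bound in terms of $s$. It uses neither Siegel's lemma nor Shidlovskii's lemma. We estimate a single interpolation determinant attached to the generating function of the $L$-values, and the difference equation of this function shows that the determinant can be chosen non-zero.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Ball and Rivoal \cite{rivoal,ballrivoal} asserts that $1,\zeta(3),\zeta(5),\dots,\zeta(s)$ span a $\Q$-vector space of dimension at least $\frac{1+o(1)}{1+\log(2)}\log(s)$. Logarithmic bounds of the same kind were proved by Nishimoto \cite{nishimoto} and Fischler \cite{fischler2018,fischler2020} for the numbers $L(f,i):=\sum_{t\geq1}f(t)t^{-i}$, where $f$ is periodic and $i$ has a fixed parity. If one only counts irrational odd zeta values, Lai and Yu \cite{laiyu} reached the order $\sqrt{s/\log(s)}$, and Fischler, Lai, Sprang and Zudilin \cite{flsz} have recently gained a further factor $\sqrt{\log\log(s)}$.

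For the dimension, the logarithm was first surpassed by Fischler \cite{fischler2026}, who obtained $0.21\sqrt{s/\log(s)}$. This is the case $N=1$ of the following result, the main theorem of \cite{mistiaen}.

\begin{theorem}[Mistiaen]\label{thm:mistiaen}
Let $\chi$ be a Dirichlet character of conductor $N$. Define $\varepsilon\in\{0,1\}$ by $\chi(-1)=-(-1)^\varepsilon$, and put $\K=\Q(e^{2\pi\mathrm{i}/\varphi(N)})$. For all large $s$,
\[
\dim_\K\Span_\K\big\{L(\chi,i)\;\big|\;2\leq i\leq s,\ i\equiv\varepsilon \bmod 2\big\}\geq\frac{\mathcal C_N}{[\K:\Q]\sqrt N}\sqrt{\frac{s}{\log(s)}},
\]
where $\mathcal C_1=\mathcal C_3=0.21$, $\mathcal C_4=0.21\sqrt2$, and for $N\geq5$, $\mathcal C_N=0.42$ if $N$ is odd and $\mathcal C_N=0.42\sqrt2$ if $4\mid N$.
\end{theorem}

The proofs in \cite{fischler2026,mistiaen}, and in the sequel \cite{mistiaen2}, share one plan. A refined Siegel lemma provides a rational function. It is summed into linear forms in polylogarithms, which are differentiated many times, and the resulting coefficients are controlled by solving recurrences explicitly. A generalized Shidlovskii lemma, applied to an auxiliary differential system, then allows the use of a refinement of Siegel's linear independence criterion.

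The proof given here needs none of these steps, and it treats all conductors at once. For a number field $\K\subset\C$, put $\K_\infty=\R$ if $\K\subset\R$ and $\K_\infty=\C$ if not, and let
\[
\delta:=\frac{[\K:\Q]}{[\K_\infty:\R]}\geq1 .
\]

\begin{theorem}\label{thm:main}
With $\chi,N,\varepsilon,\K$ as in Theorem \ref{thm:mistiaen}, we have for every integer $s\geq 3N+6$
\[
\dim_\K\Span_\K\big\{L(\chi,i)\;\big|\;2\leq i\leq s,\ i\equiv\varepsilon \bmod 2\big\}\geq\sqrt{\frac{\lfloor s/3\rfloor-N-1}{(3N+2)\,\delta\log(60s)}}-N .
\]
As $s\to+\infty$, the right-hand side is $\dfrac{1+o(1)}{\sqrt{(9N+6)\delta}}\sqrt{\dfrac{s}{\log(s)}}$.
\end{theorem}

\begin{remark}
This implies Theorem \ref{thm:mistiaen} for every $N$ (see Subsection \ref{sub:characters}). The degree of $\K$ now enters through its square root, and for odd zeta values $0.21$ becomes $1/\sqrt{15}=0.258\ldots$ The parameters below are chosen for simplicity and are not optimal.
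\end{remark}

\begin{remark}
Several ideas are borrowed. From \cite{fischler2026} we take the use of derivatives to multiply the number of linear forms, and the key observation that their denominators can be bounded by $s^{O(n)}$ rather than $e^{O(sn)}$. The form of assumption $(iii)$ in Proposition \ref{prop:criterion} comes from \cite{fischler2026,mistiaen}. Denominators of derivatives of integer-valued polynomials, as in Lemma \ref{lem:denominators}, were studied by Farhi \cite{farhi}. Our determinant is bounded by Laurent's method of interpolation determinants \cite{laurent}. Counting the zeros of a polynomial minor, as we do in Section \ref{sec:zero}, is the classical idea of Siegel and Shidlovskii \cite{shidlovskii}, with a translation in place of the derivation. Difference equations also yield non-vanishing in \cite[\S5]{flsz}, for Hankel determinants, and in \cite[\S4]{li}. In the latter paper, Li combines one with the box principle and simultaneous approximation to bound the dimension spanned by Hurwitz zeta values of a given weight and growing denominator.
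\end{remark}

\section{Structure of the proof}

Besides basic algebra and complex analysis, we use two classical results. The first is the prime number theorem, in the form $\log(d_k)\sim k$ where $d_k:=\mathrm{lcm}(1,\dots,k)$. The second is Minkowski's theorem: a symmetric convex subset of $\R^k$ whose volume exceeds $2^k$ times the covolume of a lattice contains a non-zero point of that lattice.

\begin{notation}\label{notation}
In Sections \ref{sec:function} to \ref{sec:zero}, the following data are fixed: integers $N\geq1$, $s\geq3N+6$ and $t_0\in\Z$, a parity $\varepsilon\in\{0,1\}$, and an $N$-periodic function $f:\Z\to\C$. We put
\[
h:=\lfloor s/3\rfloor-N-1\geq1 .
\]
The integer $n\geq s$ tends to infinity, and
\[
T:=3Nn,\qquad D:=2T+4n,\qquad H:=(60s)^D,\qquad U:=\{u\in N\Z\;|\;|u|\leq Nn\}.
\]
Constants implied by $O$ and $\ll$ may depend on the fixed data, but not on $n$ or on any running index.
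\end{notation}

In Section \ref{sec:function}, we attach a meromorphic function $\Psi_{\x}$ to each $\x\in\C^{s+N}$. For one vector $\x=\bz$, it is the generating function of the numbers $L(f,i)$ with $i\equiv\varepsilon\bmod2$.

In Section \ref{sec:construction}, we multiply $\Psi_{\x}$ by binomial polynomials that cancel its poles in $[-T,T]$. The derivatives of these products at the points of $U$ are linear combinations of the coordinates of $\x$, which we arrange in a matrix $\A(\x)$.

In Section \ref{sec:bounds}, Cauchy's inequality bounds their coefficients, and shows that $\A(\bz)$ is a geometrically convergent sum of matrices of rank at most one.

In Section \ref{sec:zero}, we prove that $\A(\x)$ has full column rank for all $\x$ outside a fixed hyperplane.

In Section \ref{sec:conclusion}, we compare these facts. If the coordinates of $\bz$ span a space of small dimension, some integral vector $\x$ lies very close to the line through $\bz$. A non-zero maximal minor of $\A(\x)$ is then too small to be an algebraic integer.

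\section{A family of meromorphic functions}\label{sec:function}

For an $N$-periodic function $g:\Z\to\C$, define $w_g:\Z\to\C$ by
\[
w_g(0):=0,\qquad w_g(t):=g(t),\qquad w_g(-t):=(-1)^\varepsilon g(t)\qquad(t\geq1),
\]
and let
\[
\Phi_g(z):=\sum_{t\in\Z\setminus\{0\}}w_g(t)\Big(\frac1{t-z}-\frac1t\Big).
\]
This function is meromorphic on $\C$. Expanding each term in powers of $z$ gives
\begin{equation}\label{eq:taylor}
\Phi_g(z)=2\sum_{i\geq2,\ i\equiv\varepsilon\bmod2}L(g,i)\,z^{i-1},\qquad|z|<1 .
\end{equation}

We write a vector of $\C^{s+N}$ as $\x=\big(x_0,\dots,x_{s-1},g(1),\dots,g(N)\big)$, where $g$ is $N$-periodic. The function $e^{2\pi\mathrm iz/N}-1$ has a simple zero at $0$. Hence there is a unique polynomial $\eta$ of degree less than $s$ such that
\[
\Psi_{\x}(z):=\Phi_g(z)+\eta\big(e^{2\pi\mathrm iz/N}-1\big)\qquad\text{satisfies}\qquad\Psi_{\x}^{(j)}(0)=x_j\quad(0\leq j<s).
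\]
The poles of $\Psi_{\x}$ are integers, and its polar part at $t\in\Z$ is $w_g(t)/(t-z)$. We have $\Psi_{\bz}=\Phi_f$ for
\begin{equation}\label{eq:zeta}
\bz:=\big(\Phi_f(0),\dots,\Phi_f^{(s-1)}(0),f(1),\dots,f(N)\big).
\end{equation}

\begin{lemma}[Difference equation]
For all $\x\in\C^{s+N}$ and $u\in N\Z$,
\begin{equation}\label{eq:difference}
\Psi_{\x}(z)=\Psi_{\x}(z-u)+\sum_{|t|\leq|u|}\frac{w_g(t)-w_g(t-u)}{t-z}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Psi_{\x}-\Phi_g$ is $N$-periodic, we have for $z\notin\Z$
\[
\Psi_{\x}(z)-\Psi_{\x}(z-u)=\lim_{X\to+\infty}\bigg(\sum_{|t|\leq X}\frac{w_g(t)}{t-z}-\sum_{|t-u|\leq X}\frac{w_g(t-u)}{t-z}\bigg).
\]
The second range of summation may be replaced by $|t|\leq X$, since this affects $2|u|$ terms, all tending to $0$. Finally, if $|t|>|u|$, then $t$ and $t-u$ have the same sign, so $w_g(t)=w_g(t-u)$.
\end{proof}

\section{Construction of the linear combinations}\label{sec:construction}

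Consider the polynomials
\[
\Pi(z):=\binom{z+T}{2T+1},\qquad P_k(z):=\binom zk\Pi(z)\quad(0\leq k<4n).
\]
Each $P_k$ is integer-valued (it maps $\Z$ to $\Z$), has degree at most $D$, and vanishes at all integers of $[-T,T]$. In particular, $P_k\Psi_{\x}$ is holomorphic for $|z|<T+1$. Put
\[
\Delta:=d_D\prod_{v=1}^s d_{\lfloor D/v\rfloor}.
\]
We define $\A(\x)$ as the matrix with entries
\begin{equation}\label{eq:matrix}
\Delta\cdot(P_k\Psi_{\x})^{(p+i)}(u),\qquad
\begin{cases}
\text{rows }(u,i):&u\in U,\quad 0\leq i<s-h,\\
\text{columns }(k,p):&0\leq k<4n,\quad0\leq p<h.
\end{cases}
\end{equation}
It has $4hn$ columns. The order $\ell=p+i$ is less than $s$, so \eqref{eq:difference} and the Leibniz rule give
\begin{equation}\label{eq:entries}
(P_k\Psi_{\x})^{(\ell)}(u)=\sum_{j=0}^\ell\binom\ell jP_k^{(\ell-j)}(u)\,x_j+\sum_{|t|\leq|u|}\Big(\frac{P_k(z)}{t-z}\Big)^{(\ell)}(u)\,\big(w_g(t)-w_g(t-u)\big).
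\end{equation}
By this formula and the next lemma, \emph{the entries of $\A(\x)$ are linear forms in $\x$ with coefficients in~$\Z$}.

\begin{lemma}\label{lem:denominators}
Let $P$ be an integer-valued polynomial of degree at most $D$, let $t\in\Z$ be a root of $P$, and let $0\leq\ell\leq s$. Then $\Delta P^{(\ell)}$ and $\Delta\big(P(z)/(z-t)\big)^{(\ell)}$ are integer-valued.
\end{lemma}

\begin{proof}
Let $F$ be any integer-valued polynomial of degree at most $D$, and write $\nabla F(z):=F(z+1)-F(z)$. On polynomials, Taylor's formula reads $1+\nabla=\exp(d/dz)$, so that $d/dz=\sum_{j\geq1}(-1)^{j-1}\nabla^j/j$. Hence $F^{(\ell)}$ is a sum of terms
\[
\pm\frac{\nabla^{j_1+\dots+j_\ell}F}{j_1\cdots j_\ell},\qquad j_1,\dots,j_\ell\geq1,\quad j_1+\dots+j_\ell\leq D .
\]
The $v$-th largest of $j_1,\dots,j_\ell$ is at most $D/v$, so it divides $d_{\lfloor D/v\rfloor}$. Therefore $(\Delta/d_D)F^{(\ell)}$ is integer-valued. We apply this to $F=P$ and to $F=d_DP(z)/(z-t)$. The latter is integer-valued by Newton's formula, which gives
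\[
\frac{P(z)}{z-t}=\frac1{z-t}\sum_{j=1}^D\nabla^jP(t)\binom{z-t}j=\sum_{j=1}^D\frac{\nabla^jP(t)}{j}\binom{z-t-1}{j-1}.\qedhere
\]
\end{proof}

\section{Upper bounds on the combinations and their coefficients}\label{sec:bounds}

Both estimates we need come from the fact that $U$ lies in the disk $|z|\leq T/3$.

\begin{proposition}\label{prop:bounds}
As $n\to+\infty$, the following hold.
\begin{enumerate}
\item[$(i)$] We have $\A(\bz)=\sum_{\nu\geq0}R_\nu$, where $R_\nu$ has rank at most $1$ and entries $O(He^{-\nu})$.
\item[$(ii)$] The entries of $\A(\x)$, as linear forms in $\x$, have coefficients $O(H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the prime number theorem, $\log(\Delta)\sim D\big(1+\sum_{v=1}^s1/v\big)\leq D(2+\log(s))$. Since $8e^2<60$, it follows that
\begin{equation}\label{eq:H}
n\,8^D\Delta\ll H .
\end{equation}

Let $\Gamma$ be the circle $|z|=T+\frac12$. If $b$ is an integer and $|z|\leq b$, then $\big|\binom zk\big|\leq\binom{b+k}k\leq2^{b+k}$. Hence $|P_k|\leq2^{T+4n}\,2^{4T+2}\leq8^D$ on $\Gamma$. For $z\in\Gamma$ and $t\in\Z$, we also have $|t-z|\geq\big||t|-T-\frac12\big|\geq\frac12$. The Cauchy--Schwarz inequality then gives
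\[
|\Phi_f(z)|\leq|z|\max|f|\sum_{t\neq0}\frac1{|t|\,|t-z|}\ll n\qquad(z\in\Gamma).
\]

Now let $F=\sum_\nu c_\nu z^\nu$ be holomorphic for $|z|<T+1$, with $|F|\leq B$ on $\Gamma$. Then $|c_\nu|\leq BT^{-\nu}$. For $u\in U$ and $0\leq\ell<s$, we deduce
\begin{equation}\label{eq:cauchy}
\big|(c_\nu z^\nu)^{(\ell)}(u)\big|\leq BT^{-\nu}(\nu+1)^s(T/3)^{\nu}\ll Be^{-\nu},
\end{equation}
and therefore $F^{(\ell)}(u)\ll B$. Taking $F=P_k$ and $F=P_k(z)/(t-z)$, we see that each of the $O(n)$ terms of \eqref{eq:entries} has coefficients $O(8^D)$. With \eqref{eq:H}, this proves $(ii)$.

For $(i)$, write $\Delta\cdot(P_k\Phi_f)^{(p)}=\sum_\nu c_{k,p,\nu}z^\nu$, and let $R_\nu$ be the matrix with entries $c_{k,p,\nu}\cdot(z^\nu)^{(i)}(u)$. Then $\A(\bz)=\sum_\nu R_\nu$. The first factor of each entry depends only on the column and the second only on the row, so $R_\nu$ has rank at most $1$. This entry is also the $(p+i)$-th derivative at $u$ of the term of degree $\nu+p$ in the Taylor series of $F=\Delta P_k\Phi_f$. By \eqref{eq:H} we have $F\ll H$ on $\Gamma$, and \eqref{eq:cauchy} gives the required bound.
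\end{proof}

\section{A zero estimate}\label{sec:zero}

Define a linear form on $\C^{s+N}$ by
\begin{equation}\label{eq:psi}
\psi(\x):=g(t_0)-(-1)^\varepsilon g(-t_0).
\end{equation}

\begin{proposition}\label{prop:zero}
If $n$ is large enough in terms of $N$ and $s$, the columns of $\A(\x)$ are linearly independent for every $\x\in\C^{s+N}$ such that $\psi(\x)\neq0$.
\end{proposition}

Throughout this section we fix such an $\x$ and write $\Psi=\Psi_{\x}$. A relation between the columns gives a function $E$ with many zeros. In Subsection \ref{sub:rational} we combine translates of $E$ into a non-zero rational function. In Subsection \ref{sub:count} we deduce from this a non-zero polynomial with more zeros than its degree.

\subsection{Construction of a non-zero rational function}\label{sub:rational}

\begin{lemma}\label{lem:rational}
Let $E=\sum_{p=0}^bA_p\Psi^{(p)}$, where $A_0,\dots,A_b\in\C[z]$ and $A_b\neq0$. If the integer $\lambda$ exceeds the degrees of all the $A_p$, then
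\[
\widetilde E(z):=\sum_{j=0}^\lambda(-1)^j\binom\lambda jE(z+jN)
\]
is a non-zero rational function.
\end{lemma}

\begin{proof}
By \eqref{eq:difference}, each $\Psi^{(p)}(z+jN)-\Psi^{(p)}(z)$ is rational. Since the $\lambda$-th differences of the $A_p$ vanish, $\widetilde E$ is rational.

The coefficient of $(t-z)^{-b-1}$ in the Laurent expansion of $E$ at $t\in\Z$ is $b!\,A_b(t)w_g(t)$. If $\widetilde E=0$, the sequence
\[
j\longmapsto A_b(t_0+jN)\,w_g(t_0+jN)\qquad(j\in\Z)
\]
thus has zero $\lambda$-th difference, so it is given by one polynomial on all of $\Z$. But it equals $g(t_0)A_b(t_0+jN)$ for large positive $j$, and $(-1)^\varepsilon g(-t_0)A_b(t_0+jN)$ for large negative $j$. These two polynomials are distinct, because $\psi(\x)\neq0$ and $A_b\neq0$.
\end{proof}

\subsection{Counting zeros}\label{sub:count}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
Suppose that the columns are dependent. By \eqref{eq:matrix}, there are polynomials $S_0,\dots,S_{h-1}$ of degree less than $4n$, not all zero, such that
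\[
E:=\sum_{p=0}^{h-1}(S_p\Pi\Psi)^{(p)}
\]
vanishes to order at least $s-h$ at every point of $U$. Lemma \ref{lem:rational} applies to $E$, with $A_b=S_b\Pi$ where $b$ is the largest index such that $S_b\neq0$.

Put $E_j(z):=E(z+jN)$ for $j\geq0$. By \eqref{eq:difference}, all these functions lie in the $\C(z)$-span of $1,\Psi,\dots,\Psi^{(h-1)}$. So there is a least $r$ such that $E_r$ belongs to $V:=\Span_{\C(z)}(E_0,\dots,E_{r-1})$, and $r\leq h+1$. The space $V$ is stable under $z\mapsto z+N$, so it contains every $E_j$. By Lemma \ref{lem:rational} it contains $1$:
\begin{equation}\label{eq:one}
1=\rho_0E_0+\dots+\rho_{r-1}E_{r-1},\qquad\rho_j\in\C(z).
\end{equation}

We now look for a common denominator of the $\rho_j$ of small degree. Let
\[
\Pi_0(z):=\prod_{t=-T}^{T-hN}(z-t),\qquad G:=\Pi_0\Psi ,
\]
and let $0\leq j\leq h$. Since $jN\leq T$, equation \eqref{eq:difference} shows that $(\Pi\Psi)(z+jN)-\Pi(z+jN)\Psi(z)$ is a polynomial of degree at most $2T$. Moreover, $\Pi(z+jN)$ is the product of $\Pi_0(z)$ and a polynomial of degree $hN$. The Leibniz rule therefore gives polynomials $B_j$ and $A_{j,p}$ with
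\[
E_j=B_j+\sum_{p=0}^{h-1}A_{j,p}G^{(p)},\qquad\deg B_j\leq D,\qquad\deg A_{j,p}\leq4n+hN .
\]

The functions $1,G,\dots,G^{(h-1)}$ are linearly independent over $\C(z)$. Indeed, $G$ has infinitely many poles because $g\neq0$, and in a relation with polynomial coefficients, the coefficient of the highest derivative would vanish at each of them. Consequently, the matrix $\mathcal M$ with rows $(B_j,A_{j,0},\dots,A_{j,h-1})$, $0\leq j<r$, satisfies
\[
(\rho_0,\dots,\rho_{r-1})\,\mathcal M=(1,0,\dots,0).
\]
It has rank $r$, since $E_0,\dots,E_{r-1}$ are independent over $\C(z)$ by the choice of $r$. Let $W\in\C[z]$ be a non-zero $r\times r$ minor of $\mathcal M$. Adding the degree bounds for the columns, we get $\deg W\leq D+h(4n+hN)$. By Cramer's rule, every $W\rho_j$ is a polynomial.

By \eqref{eq:one}, we have $W=\sum_{j<r}(W\rho_j)E_j$. Since $r-1\leq h$, this polynomial vanishes to order at least $s-h$ at each of the $2n+1-h$ smallest points of $U$. Hence
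\[
(s-h)(2n+1-h)\leq\deg W\leq(4h+6N+4)n+h^2N .
\]
The definition of $h$ gives $2(s-h)\geq4h+6N+6$, so this inequality fails for large $n$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Subsection \ref{sub:criterion} turns the properties of $\A(\x)$ into a lower bound for a dimension. We apply it to periodic functions in Subsection \ref{sub:general}, and to characters in Subsection \ref{sub:characters}.

\subsection{A linear independence criterion}\label{sub:criterion}

\begin{proposition}\label{prop:criterion}
Let $\K\subset\C$ be a number field, let $\bz\in\K_\infty^a$, and let $\psi$ be a linear form with coefficients in $\Z$ such that $\psi(\bz)\neq0$. Fix an integer $\mu\geq1$ and a real number $\beta>1$, and put $m=\mu n$ and $H=\beta^n$. Suppose that for each large $n$ there is a matrix $\A(\x)$ with $m$ columns, whose entries are linear forms in $\x\in\C^a$, such that:
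\begin{enumerate}
\item[$(i)$] $\A(\bz)=\sum_{\nu\geq0}R_\nu$, where $R_\nu$ has rank at most $1$ and entries $O(He^{-\nu})$;
\item[$(ii)$] the coefficients of the linear forms belong to $\Z$ and are $O(H)$;
\item[$(iii)$] $\A(\x)$ has rank $m$ whenever $\psi(\x)\neq0$.
\end{enumerate}
Then the dimension $d$ of the $\K$-span of the coordinates of $\bz$ satisfies $d^2\geq\dfrac{\mu}{2\delta\log(\beta)}$.
\end{proposition}

\begin{proof}
Put $Q:=H^{2\delta}$. We let $\sigma$ run through the embeddings $\K\to\C$ other than the inclusion and its complex conjugate. There are $(\delta-1)[\K_\infty:\R]$ of them.

\smallskip
\emph{Step 1: approximation of $\bz$.} Choose a basis $\xi_1,\dots,\xi_d$ of the span of the coordinates, scaled so that $\bz=\sum_k\xi_k\bm v_k$ with $\bm v_k\in\OK^a$. The $\bm v_k$ are linearly independent, since otherwise this span would have dimension less than $d$. The inequalities
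\[
|q_1|\leq cQ^{d-1},\qquad\Big|q_k-q_1\frac{\xi_k}{\xi_1}\Big|\leq\frac cQ\quad(2\leq k\leq d),\qquad|\sigma(q_k)|\leq c\quad(\text{all }\sigma\text{ and }k)
\]
define a symmetric convex subset of $(\K\otimes_\Q\R)^d$. Its volume does not depend on $Q$ and tends to infinity with $c$. By Minkowski's theorem, for a suitable constant $c$ it contains a non-zero point $(q_1,\dots,q_d)$ of the lattice $\OK^d$. Then $\x:=\sum_kq_k\bm v_k\in\OK^a\setminus\{0\}$ and $q:=q_1/\xi_1$ satisfy
\begin{equation}\label{eq:dirichlet}
|q|\ll Q^{d-1},\qquad\|\x-q\bz\|\ll Q^{-1},\qquad\|\sigma(\x)\|\ll1 .
\end{equation}

For large $n$ we have $\psi(\x)\neq0$. Otherwise \eqref{eq:dirichlet} would give $|q\psi(\bz)|\ll Q^{-1}$, and hence $\|\x\|\ll Q^{-1}$. Each coordinate of $\x$ would be an algebraic integer of norm $O(Q^{-1})$, which forces $\x=0$. By $(iii)$, the matrix $\A(\x)$ thus has a non-zero $m\times m$ minor $\Lambda\in\OK$.

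\smallskip
\emph{Step 2: size of $\Lambda$.} Let $J:=\lceil d\log(Q)\rceil$, so that $J=O(n)$ and $|q|\ll e^J/Q$. Write
\[
\A(\x)=\sum_{\nu=0}^{J-1}qR_\nu+R,\qquad R:=\A(\x-q\bz)+\sum_{\nu\geq J}qR_\nu .
\]
By $(i)$, $(ii)$ and \eqref{eq:dirichlet}, there is a constant $C$ such that the entries of $R$ are bounded by $CH/Q$, and those of $qR_\nu$ by $e^{J-\nu}CH/Q$. By linearity in each row, $\Lambda$ is a sum of $(J+1)^m$ determinants, in which every row is taken from one of $qR_0,\dots,qR_{J-1},R$. Such a determinant vanishes if two of its rows come from the same $qR_\nu$. Therefore
\[
|\Lambda|\leq(J+1)^m\,m!\,(CH/Q)^m\,e^{1+2+\dots+J},
\]
which gives
\[
\log|\Lambda|\leq m\log(H/Q)+\tfrac12\big(d\log(Q)\big)^2+O(n\log(n)).
\]

\smallskip
\emph{Step 3: norm of $\Lambda$.} Each $\sigma(\Lambda)$ is a minor of $\A(\sigma(\x))$, whose entries are $O(H)$. Hence $\log|\sigma(\Lambda)|\leq m\log(H)+O(n\log(n))$. The norm of $\Lambda$ is a non-zero integer, so
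\begin{align*}
0\leq\frac{\log|\mathrm N_{\K/\Q}(\Lambda)|}{[\K_\infty:\R]}&\leq\delta m\log(H)-m\log(Q)+\tfrac12\big(d\log(Q)\big)^2+O(n\log(n))\\
&=\delta\log(\beta)\big(2\delta d^2\log(\beta)-\mu\big)n^2+O(n\log(n)).
\end{align*}
Letting $n\to+\infty$, we obtain $2\delta d^2\log(\beta)\geq\mu$.
\end{proof}

\subsection{A theorem for periodic functions}\label{sub:general}

\begin{theorem}\label{thm:general}
Let $\K\subset\C$ be a number field, $f:\Z\to\K_\infty$ an $N$-periodic function, and $\varepsilon\in\{0,1\}$. Suppose that $f(t_0)\neq(-1)^\varepsilon f(-t_0)$ for some $t_0\in\Z$. Then for every integer $s\geq3N+6$,
\[
\dim_\K\Span_\K\big\{L(f,i)\;\big|\;2\leq i\leq s,\ i\equiv\varepsilon \bmod 2\big\}\geq\sqrt{\frac{\lfloor s/3\rfloor-N-1}{(3N+2)\,\delta\log(60s)}}-N .
\]
\end{theorem}

\begin{proof}
Take $\bz$, $\A(\x)$ and $\psi$ as in \eqref{eq:zeta}, \eqref{eq:matrix} and \eqref{eq:psi}. The hypothesis on $f$ says that $\psi(\bz)\neq0$. By \eqref{eq:taylor}, each of the first $s$ coordinates of $\bz$ is an integer multiple of one of the numbers $L(f,i)$ in the statement. Thus $\bz\in\K_\infty^{s+N}$, and the dimension we want is at least $d-N$, where $d$ is as in Proposition \ref{prop:criterion}. By Propositions \ref{prop:bounds} and \ref{prop:zero}, that criterion applies with $\mu=4h$ and $\beta=(60s)^{6N+4}$. It yields
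\[
d^2\geq\frac{4h}{2\delta(6N+4)\log(60s)}=\frac{\lfloor s/3\rfloor-N-1}{(3N+2)\,\delta\log(60s)}.\qedhere
\]
\end{proof}

\subsection{The case of Dirichlet characters}\label{sub:characters}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be the primitive character modulo $N$ that induces $\chi$. Its values lie in $\K$, and $f(1)-(-1)^\varepsilon f(-1)=2$. So Theorem \ref{thm:general} applies to $f$ with $t_0=1$. For $i\geq2$, the number $L(\chi,i)$ is the product of $L(f,i)$ and finitely many Euler factors $1-f(p)p^{-i}\in\K^*$. The two families therefore have the same $\K$-span.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mistiaen}]
A conductor $N$ is odd or divisible by $4$, and $\K$ is real exactly when $N\in\{1,3,4\}$. Hence the coefficient $\mathcal C_N/([\K:\Q]\sqrt N)$ equals $0.21/(\delta\sqrt N)$ if $N$ is odd, and $0.21\sqrt2/(\delta\sqrt N)$ if $4\mid N$. We have $\delta\geq1$, and
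\[
\frac N{9N+6}\geq\frac1{15}>0.21^2\quad(N\geq1),\qquad\frac N{9N+6}\geq\frac2{21}>2\cdot0.21^2\quad(N\geq4).
\]
In both cases, the coefficient $1/\sqrt{(9N+6)\delta}$ of Theorem \ref{thm:main} is strictly larger. This gives the stated inequality for all large $s$.
\end{proof}

\end{document}
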